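\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\epsilon}

\title{On the spectral Ricci curvature of exotic spheres and framed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a class in the stable homotopy groups of spheres has vanishing $\alpha$-invariant exactly when it is represented by a framed manifold which, for every $\gamma>0$, has a metric with $-\gamma\Delta+\Ric>0$. These manifolds have positive $N$-Bakry--\'Emery Ricci curvature for every $N$ greater than their dimension. As an application, a homotopy sphere of any dimension $n\geq7$ bounds a spin manifold exactly when it satisfies the same spectral condition with the lowest Ricci eigenvalue replaced by the mean of the lowest seven. The tools are fiberwise connected sums, Hardy's inequality and Cheeger deformations.
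\end{abstract}

\maketitle

\section{Introduction}

A homotopy sphere of dimension at least five has a metric of positive scalar curvature precisely when it bounds a spin manifold, or equivalently when its $\alpha$-invariant vanishes \cite{ABP,GL,Hit}. No further obstruction is known for positive Ricci curvature. The known examples, however, come in special families. Wraith \cite{Wr} treated the boundaries of parallelizable manifolds. Speran\c ca and Cavenaghi \cite{SC} treated spheres and connected sums that share an orbit space with a standard $G$-manifold, and some of their quotients have since been given positive sectional curvature (see \cite{HLY,GG}). These constructions start from an explicit presentation of the sphere. None is available for a general element of the cokernel of the $J$-homomorphism.

We give a construction that reaches every class with $\alpha=0$, in all dimensions and at all primes, provided that curvature is read in the spectral sense. Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of the Ricci tensor of a closed manifold $(M^n,g)$, and put $\Lambda_j=(\lambda_1+\dots+\lambda_j)/j$. Given $\gamma>0$, we call $g$ \emph{$(\gamma,j)$-positive} if
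\begin{equation}\label{eq:Q}
\mathcal Q(v)=\int_M\gamma|\nabla v|^2+\Lambda_jv^2>0\qquad\text{for all }v\not\equiv0.
\end{equation}
For $j=1$ this is the condition $-\gamma\Delta+\Ric>0$ studied in \cite{AX1,CR}. It becomes stronger as $\gamma$ decreases, and $\Ric>0$ implies it for all $\gamma$. We also use the tensor $\Ric_N=\Ric+\nabla^2f-df^2/(N-n)$ of a weighted metric $(g,e^{-f})$, where $N>n$.

\begin{theorem}\label{thm:stems}
For $y\in\pi_n^s$, $n\geq3$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $\alpha(y)=0$;
\item $y$ is represented by a closed simply connected framed manifold that has a $(\gamma,1)$-positive metric for every $\gamma>0$;
\item $y$ is represented by a closed framed manifold that has a weighted metric with $\Ric_N>0$ for every $N>n$.
\end{enumerate}
\end{theorem}

Thus no invariant of framed cobordism other than $\alpha$ obstructs the curvature-dimension condition $CD(K,n+\eps)$ with $K>0$, however small $\eps$ is. For the exotic spheres themselves we obtain:

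\begin{theorem}\label{thm:spheres}
For a homotopy sphere $\Sigma^n$, $n\geq7$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $\Sigma$ bounds a spin manifold;
\item $\Sigma$ is framed cobordant to a manifold that has a $(\gamma,1)$-positive metric for every $\gamma>0$;
\item $\Sigma$ has a $(\gamma,7)$-positive metric for every $\gamma>0$.
\end{enumerate}
\end{theorem}

The point of $(iii)$ is that the number seven does not depend on $n$. There is also a consequence for pointwise Ricci curvature.

\begin{corollary}\label{cor:ideal}
Let $M$ be as in Theorem \ref{thm:stems}$(ii)$ and let $F$ be any closed manifold with $\Ric>0$. Then $M\times F$ has a metric with $\Ric>0$. In particular, if $x\in\pi_*^s$ has a framed representative with $\Ric>0$, so does $xy$ for every $y$ as in Theorem \ref{thm:stems}$(i)$.
\end{corollary}

These results do not decide whether every $\Sigma$ with $\alpha(\Sigma)=0$ has a metric with $\Ric>0$. Our metrics depend on $\gamma$, and in passing from a cobordant manifold to $\Sigma$ itself we have to replace $\Lambda_1$ by $\Lambda_7$.

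Both theorems rest on the next one. Fiberwise sums and insertable manifolds are defined in section \ref{ssec:notation}. No symmetry is required of $M$.

\begin{theorem}\label{thm:local}
Let $M^n$ be closed and let $\gamma>0$.
\begin{enumerate}
\item If $M$ has a $(\gamma,1)$-positive metric, so does every fiberwise sum $M\#_SX$ with $X$ insertable.
\item If $n\geq7$ and $M$ has a $(\gamma,7)$-positive metric, so does the result of any surgery on a sphere $S^k\subset M$ with $2\leq k\leq n/2$.
\item For $c\geq3$ and $j\geq2$, the $O(c)\wr\Sigma_j$-manifold $(S^c)^j$ is insertable.
\item For $p\geq2$, the group $SU(p)$, with $PU(p)$ acting by conjugation, is insertable.
\end{enumerate}
\end{theorem}

In section \ref{sec:framed} we show that fiberwise sums with the manifolds in (3) and (4), applied to a sphere, produce all the required framed cobordism classes. Items (1) and (2) are proved in section \ref{sec:geometry}, item (3) in section \ref{sec:spheres} and item (4) in section \ref{sec:cheeger}.

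Let us describe the closest earlier work. Antonelli--Xu \cite{AX2} proved that connected sums preserve $(\gamma,1)$-positivity when $\gamma>4/(n-1)$, and that this range is sharp. We work far below it. Reiser--Tripaldi \cite{RT} form connected sums, at a point, with weighted versions of the cores of Perelman \cite{Pe} and Burdick \cite{Bu}. Hupp--Naber--Wang \cite{HNW} use a small extra $2$-sphere to insert topology at points. Item (1) is an analogue of both along submanifolds. W.-Q. Li \cite{Li} found weighted metrics with $\Ric_N>0$ on all homotopy spheres of dimension at least seven, with no control on $N$. H\"ohn--H\"ohn \cite{HH} generate the kernel of $\hat A$ in rational spin bordism by Ricci positive manifolds, whereas our classes are torsion. Surgery for the pointwise condition $\Lambda_j>0$ goes back to Wolfson \cite{Wo}, who allows $k\leq j-2$; see also \cite{CZ,CW}. The homotopy theory in section \ref{sec:framed} follows Kahn--Priddy \cite{KP}, Priddy \cite{Pr} and Tornehave's work on permutation representations.

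\subsection{Fiberwise sums and notation}\label{ssec:notation}

Let $\Gamma$ be a compact Lie group and $X$ a closed connected $\Gamma$-manifold of dimension $d\geq3$ with a chosen fixed point $o$. Put $V=T_oX$ and $X^\circ=X\setminus\{o\}$. An equivariant chart at $o$, followed by the inversion of $V$, identifies the end of $X^\circ$ with the end of $V$. For $SU(p)$ we take $o=1$. For $(S^c)^j$ we take the point all of whose coordinates are the north pole.

Let $S\subset M$ be a closed submanifold with normal bundle $P\times_\Gamma V$, where $P\to S$ is a principal $\Gamma$-bundle. We write $X_S=P\times_\Gamma X$, and similarly for other associated bundles. The section $o$ embeds $S$ in $X_S$ with the same normal bundle. The \emph{fiberwise sum} $M\#_SX$ is the connected sum of $M$ and $X_S$ along $S$. In other words, each normal disc of $S$ is replaced by a large compact part of $X^\circ$. If $M$ and $X$ are simply connected, so is $M\#_SX$.

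We write $u^-=\max(-u,0)$.

\begin{definition}
$X$ is \emph{insertable} if for every $\eta>0$ there is a $\Gamma$-invariant metric on $X^\circ$, equal to the Euclidean metric of $V$ outside a compact set, such that
\begin{equation}\label{eq:insertable}
\int\lambda_1^-v^2\leq\eta\int|\nabla v|^2\qquad\text{for all }v\in C_c^\infty(X^\circ).
\end{equation}
\end{definition}

The letter $C$ stands for positive constants. Subscripts record dependence on further parameters, and $A\asymp B$ means $C^{-1}B\leq A\leq CB$. The unit round metric on $S^l$ is $ds_l^2$.

\section{Constructing framed manifolds}\label{sec:framed}

The stable homotopy group $\pi_n^s(B\Gamma^V)$ of the Thom space of $V$ is the bordism group of closed manifolds $N$ of dimension $n-\dim V$ with a principal $\Gamma$-bundle and a stable framing of $TN\oplus V_N$. An immersion of $N$ in a framed $n$-manifold with normal bundle $V_N$ gives such a class $[N]$. Conversely, by Hirsch's theorem \cite{Hir}, every class comes from a self-transverse immersion in $\R^n$ (see \cite{KS}).

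Suppose that $X$ comes with an equivariant isomorphism $TX\oplus U\cong V\oplus U$, for some representation $U$, which is the identity at $o$. Then $X_N$ is framed for every $N$ as above. If $S$ is embedded in a framed manifold $A$, attaching $D(V_S)\times[0,1]$ to $(A\sqcup-X_S)\times[0,1]$ gives
\begin{equation}\label{eq:sum}
[A\#_SX]=[A]-[X_S]\in\pi_n^s.
\end{equation}
On $SU(p)$ we use the left-invariant trivialization, with $U=0$. On a product $(S^c)^j\subset(\R^c\oplus\R)^j$ we use the outward normals, with $U=\R^j$ the permutation representation.

For each prime $p$, the $p$-localization of $Q_0S^0$ splits as $J_p\times C_p$ (Sullivan; see \cite{MM,May}), and $\widetilde K^*(C_p)=0$ (Hodgkin--Snaith \cite{HS}). Let $\mathcal H_n\subset\pi_n^s$ be the subgroup generated by the image of $J$ and the groups $\pi_nC_p$. By Adams' computations \cite{Ad,MM}, for $n\geq3$ we have $\mathcal H_n=\pi_n^s$ unless $n\equiv1,2\pmod 8$. In those two cases $\mathcal H_n$ has index two and $\alpha:\pi_n^s\to\Z/2$ is onto.

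\begin{theorem}\label{thm:framed}
Every element of $\mathcal H_n$, $n\geq3$, is represented by a framed manifold obtained from $S^n$ by finitely many fiberwise sums with manifolds listed in Theorem \ref{thm:local}$(3)$,$(4)$.
\end{theorem}

\subsection{Brauer relations}

Fix a prime $p$. Let $G=PU(p)$, with Lie algebra $\g$. The Pontryagin--Thom construction on $SU(p)$ is a $G$-equivariant stable map $\theta:S^{\g}\to S^0$. Passing to homotopy orbits and projecting $BG$ to a point gives a stable map $\bar\theta:BG^{\g}\to S^0$. It is the fiberwise Pontryagin--Thom map, so
\[
\bar\theta_*[N]=[SU(p)_N].
\]
Let $\tau:S^0\to S^{\g}\to S^0$ be the restriction of $\theta$ to the origin. For a finite group $H$ and a homomorphism $\rho:H\to G$, the class $\rho^*\tau$ lies in the Burnside ring $A(H)$. Elements of $A(H)$ are determined by their \emph{marks}, the degrees on the fixed sets of the subgroups $L\leq H$.

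If $\g^{\rho(L)}\neq0$, the mark of $\rho^*\tau$ at $L$ is zero. Otherwise the preimage of $\rho(L)$ in $SU(p)$ acts irreducibly on $\mathbb C^p$. Its fixed set in $SU(p)$ is then the center, each point counted positively, so the mark is $p$.

Let $\mathcal B(H)$ be the kernel of the linearization map $A(H)\to R(H)$. Its elements, the \emph{Brauer relations}, are those whose marks vanish on cyclic subgroups.

\begin{lemma}\label{lem:brauer}
For a finite $p$-group $\Pi$, the group $\mathcal B(\Pi)$ is generated by the elements $\Ind_H^\Pi\rho^*\tau$ with $H\leq\Pi$ and $\rho:H\to G$.
\end{lemma}

\begin{proof}
By the Tornehave--Bouc theorem \cite[\S5]{BD}, $\mathcal B(\Pi)$ is generated by inflating and inducing the following relations from subquotients $H$:
\begin{enumerate}[$(a)$]
\item $H=(\Z/p)^2$ and $\Theta=[H/1]-\sum_{|L|=p}[H/L]+p[H/H]$;
\item $H$ is the Heisenberg group of order $p^3$ with $p$ odd, or is dihedral of order $2^l\geq8$, and $\Theta=[H/I]-[H/IZ]-[H/I']+[H/I'Z]$. Here $Z$ is the center and $I,I'$ are non-conjugate non-central subgroups of order $p$.
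\end{enumerate}
The proposed generators are closed under inflation and induction, so it is enough to treat each $\Theta$.

Put $\zeta=e^{2\pi i/p}$. Let $x\in G$ be the cyclic shift and $z=\mathrm{diag}(\zeta^l)_{l\in\Z/p}$. They generate an irreducible copy of $(\Z/p)^2$ in $G$. In case $(a)$ the only non-zero mark of $\Theta$ is $p$, at $H$. Hence $\Theta=\rho^*\tau$ for this embedding.

In case $(b)$ the non-zero marks of $\Theta$ are $-p$ at the conjugates of $IZ$ and $p$ at those of $I'Z$. Let $p$ be odd and $s=\mathrm{diag}(\zeta^{l^2})$. Then $\langle x,z,s\rangle\subset G$ is a Heisenberg group with center $\langle z\rangle$. Its maximal subgroup $\langle z,s\rangle$ is reducible, and the others, $\langle z,xs^a\rangle$, are irreducible. Automorphisms of $H$ permute its maximal subgroups transitively. So each maximal subgroup $L$ is the only reducible non-cyclic subgroup for some embedding $\rho_L$. Comparing marks gives $\Theta=\rho_{IZ}^*\tau-\rho_{I'Z}^*\tau$.

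Finally let $H$ be dihedral. The groups $H$, $H/Z$ and $IZ$ embed in $G=SO(3)$, which gives homomorphisms $\rho_1,\rho_2:H\to G$ and $\rho_3:IZ\to G$. The class $\rho_1^*\tau$ has mark $2$ at all non-cyclic subgroups, and $\rho_2^*\tau$ has mark $2$ at those of order at least $8$. The class $\Ind_{IZ}^H\rho_3^*\tau$ has mark $4$ at the conjugates of $IZ$. All their other marks vanish. Hence $\Theta=\rho_1^*\tau-\rho_2^*\tau-\Ind_{IZ}^H\rho_3^*\tau$.
\end{proof}

\begin{proposition}\label{prop:KP}
The image of $\bar\theta_*:\pi_n^s(BG^{\g})\to\pi_n^s$ contains $\pi_nC_p$.
\end{proposition}

\begin{proof}
Let $e:Q_0S^0\to C_p\to Q_0S^0$ be the projection followed by the inclusion, and let $\bar e:\Sigma^\infty Q_0S^0\to S^0$ be its adjoint. View $y\in\pi_nC_p$ as a map $S^n\to Q_0S^0$. Then $y=\bar e_*(\Sigma^\infty y)$.

The map $B\Sigma_\infty\to Q_0S^0$ is a homology isomorphism \cite{BP}, hence a stable equivalence. As $\Sigma^\infty y$ has $p$-power order, it comes from some $\tilde\pi_n^s(B\Sigma_l)$. By the transfer it then comes from a class $w\in\tilde\pi_n^s(B\Pi)$, where $\Pi$ is a Sylow $p$-subgroup of $\Sigma_l$. Therefore $y=\xi_*w$, where $\xi\in\tilde\pi^0(B\Pi)$ is the class of $B\Pi\to Q_0S^0\xrightarrow{e}Q_0S^0$.

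By Carlsson \cite{Ca} and Atiyah \cite{At}, the groups $\tilde\pi^0(B\Pi)$ and $\widetilde K^0(B\Pi)$ are the augmentation ideals of $A(\Pi)$ and $R(\Pi)$ tensored with $\Z_p$. The unit map between them is linearization. Since $\xi$ factors through $C_p$, it vanishes in $K$-theory, so $\xi\in\mathcal B(\Pi)\otimes\Z_p$. Since $w$ has finite order, we may replace $\xi$ by an element of $\mathcal B(\Pi)$. By Lemma \ref{lem:brauer}, $y$ is an integral combination of composites
\[
S^n\xrightarrow{\ w\ }B\Pi_+\xrightarrow{\mathrm{transfer}}BH_+\xrightarrow{B\rho}BG_+\longrightarrow BG^{\g}\xrightarrow{\ \bar\theta\ }S^0.\qedhere
\]
\end{proof}

\subsection{Removing multiple points}

The manifold $N$ provided by Proposition \ref{prop:KP} is only immersed in the sphere. We make it embedded by changing the ambient manifold. For double points this is the Norman trick.

\begin{lemma}\label{lem:embed}
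Let $A^n$ be a closed framed manifold and $w\in\pi_n^s(BG^{\g})$. Put $c=\dim\g\geq3$. By fiberwise sums with manifolds $(S^c)^j$, $j\geq2$, one obtains from $A$ a framed manifold $A'$ with $[A']=[A]$ in which $w$ is represented by an embedded submanifold.
\end{lemma}

\begin{proof}
We first note that for $j\geq1$ and any $G\wr\Sigma_j$-bundle over a closed manifold $Z$, the manifold $(S^c)^j_Z$ bounds over $Z$, compatibly with the stable isomorphism between its tangent bundle and $TZ\oplus\g^j_Z$. Indeed, it is the zero set, at $s=1$, of the fiberwise proper map
\[
(\g\oplus\R)^j_Z\times[-1,1]\to\R^j_Z,\qquad(u_1,\dots,u_j,s)\mapsto(|u_i|^2-s)_i.
\]
There are no zeros at $s=-1$. A small perturbation in the interior makes the map transverse to zero, and its zero set is the required null-bordism.

Now represent $w$ by a self-transverse immersion of $N$ in a disc of $A$. Suppose that its largest multiplicity is $j\geq2$. The $j$-fold points form a closed embedded submanifold $Z$ with normal bundle $\g^j_Z$ and structure group $G\wr\Sigma_j$. In a suitable tubular neighborhood of $Z$, the sheets of $N$ are the subspaces $\{u_i=0\}$, with their evident normal $G$-structures.

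Let $X=(S^c)^j$, and let $Y$ be the disjoint union of the $j$ submanifolds of $X$ on which one coordinate is the north pole. Then $Y_Z$ is self-transversely immersed in $X_Z$. Its only $j$-fold points lie on the section $o$, and near them it agrees with $N$. In $A\#_ZX$ we join $N$ to $Y_Z$. The result is a self-transverse immersion with multiplicities less than $j$. The cobordism behind \eqref{eq:sum} shows that its class is $[N]-[Y_Z]$.

By the first paragraph, $[X_Z]=0$. The manifold $Y_Z$ is an $(S^c)^{j-1}$-bundle over a $j$-fold cover of $Z$, and its $G$-bundle is pulled back from that cover. So $[Y_Z]=0$ in $\pi_n^s(BG^{\g})$ for the same reason. Downward induction on $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:framed}]
The image of $J$ is represented by framings of $S^n$. Given a framed manifold $A$ and $y\in\pi_nC_p$, choose $w$ with $\bar\theta_*w=-y$, and let $N\subset A'$ be as in Lemma \ref{lem:embed}. By \eqref{eq:sum}, $[A'\#_NSU(p)]=[A]+y$. Repeat this for each of the finitely many primes involved.
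\end{proof}

\section{The geometry of fiberwise sums}\label{sec:geometry}

Near a submanifold of codimension at least three, Hardy's inequality absorbs negative Ricci curvature of size $o(r^{-2})$, where $r$ is the distance. This lets us deform metrics slowly in $\log r$.

\begin{lemma}\label{lem:hardy}
Let $W>0$ on $(t_0,\infty)$, $t_0\geq0$. Suppose that $W(s)s^{-3/2}\leq A\,W(t)t^{-3/2}$ whenever $s\leq t$. Then every Lipschitz function $v$ that vanishes for large $t$ satisfies
\[
\int v^2t^{-2}\,W\,dt\leq16A\int(v')^2\,W\,dt.
\]
\end{lemma}

\begin{proof}
Integration by parts and Cauchy--Schwarz give $\int_s^\infty v^2t^{-1/2}\leq16\int_s^\infty(v')^2t^{3/2}$ for every $s\geq t_0$. By superposition the inequality holds, with constant $16$, for any weight $t^{3/2}m(t)$ with $m\geq0$ non-decreasing. Take $m(t)=\sup_{s\leq t}W(s)s^{-3/2}$, so that $W\leq t^{3/2}m\leq AW$.
\end{proof}

\begin{lemma}\label{lem:slow}
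Let $h_z$ be metrics on $S^{d-1}$ depending smoothly on $z$ in a compact subset of $\R^l$. Let $z(\tau)$ be a path along which $\Ric_{h_z}\geq(d-2)h_z$ and $|\dot z|+|\ddot z|\leq\eta\leq1$. Then $dt^2+t^2h_{z(\log t)}$ has $\lambda_1\geq-C\eta t^{-2}$, and its volume density $W$ satisfies $t\,\partial_t\log W\geq d-1-C\eta$.
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. There the $2$-jet of the metric differs by $O(\eta)$ from that of the cone over $h_{z(0)}$, which has $\Ric\geq0$.
\end{proof}

Let $S\subset M$ be a closed submanifold of codimension $d\geq3$ with normal bundle $\nu$. Choose a metric on $S$, a fiber metric with norm $r$, and a metric connection. They define a connection metric $g_\nu$ on $\nu$. Identify $\{r<2\}$ with a tubular neighborhood of $S$. These choices need not be related to the metric of $M$.

\begin{proposition}\label{prop:glue}
Suppose that $M$ has a $(\gamma,j)$-positive metric $g$. There are $\eta,r_1>0$ with the following property. Let $(E,g_E)$ be a Riemannian manifold without closed components, obtained from $(\nu,g_\nu)$ by replacing $\{r\leq r_2\}$, for some $r_2\leq r_1$, with a compact manifold $U$. Assume that
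\begin{equation}\label{eq:small}
\int_U\Lambda_j^-v^2\leq\eta\int_E|\nabla v|^2\qquad\text{for all }v\in C_c^\infty(E).
\end{equation}
Then the manifold $M'$ obtained from $M$ by the same replacement has a $(\gamma,j)$-positive metric.
\end{proposition}

\begin{proof}
Let $L$ be large and $r_1=e^{-2L}$. The constants $C$ and $c_i>0$ below do not depend on $L$ or $E$. Let $\chi$ be a fixed cutoff function of $L^{-1}\log r$, equal to $0$ for $r\geq e^{-L}$ and to $1$ for $r\leq r_1$. Give $M'$ the metric $g'$ that equals $(1-\chi)g+\chi g_\nu$ outside $U$ and $g_E$ on $U$. We have $|\nabla\chi|\leq C/(Lr)$ and $|\nabla^2\chi|\leq C/(Lr^2)$. Hence
\[
|\Ric_{g'}|\leq\frac C{Lr^2}\qquad\text{on }\{r_2\leq r\leq e^{-L/2}\},
\]
and $g'$ is uniformly equivalent to $g_\nu$ there. Let $\mathcal Q'$ be the form \eqref{eq:Q} of $g'$.

Suppose that $v$ is supported in $U\cup\{r\leq e^{-L/2}\}$. The density of $g_\nu$ along normal rays is $r^{d-1}$. So Lemma \ref{lem:hardy} gives $\int_{r\geq r_2}v^2r^{-2}\leq16\int_E|\nabla v|^2$, with integrals taken in $g_E$. For $\eta$ small and $L$ large,
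\[
\mathcal Q'(v)\geq\Big(c_1\gamma-\eta-\frac CL\Big)\int_E|\nabla v|^2\geq c_2\int_E|\nabla v|^2+c_2\int_{r\geq r_2}\frac{v^2}{r^2}.
\]
If instead $v$ is supported where $r\geq e^{-L}$ or outside the tube, then positivity of $\mathcal Q$ and Hardy's inequality on $M$ give
\[
\mathcal Q'(v)=\mathcal Q(v)\geq c_3\|v\|_{H^1}^2+c_3\int_{r\leq1}\frac{v^2}{r^2}.
\]
Finally choose functions $\zeta_1,\zeta_2$ of $L^{-1}\log r$, supported in these two regions, with $\zeta_1^2+\zeta_2^2=1$. For any $v$,
\[
\mathcal Q'(v)=\mathcal Q'(\zeta_1v)+\mathcal Q'(\zeta_2v)-\gamma\int(|\nabla\zeta_1|^2+|\nabla\zeta_2|^2)v^2.
\]
The last integral is at most $CL^{-2}\int v^2r^{-2}$, taken over $e^{-L}\leq r\leq e^{-L/2}$. For large $L$ it is absorbed by the two preceding estimates, and so $\mathcal Q'(v)>0$ for $v\not\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}(1)}

Choose a metric on $S$ and a connection on $P$, and let $\eta,r_1$ be given by Proposition \ref{prop:glue}. Let $g_X$ satisfy \eqref{eq:insertable} with $\eta/2$, and let it be Euclidean outside a compact invariant set $X_0$ bounded by a round sphere. Give $E=P\times_\Gamma X^\circ$ the connection metric with fibers $\eps^2g_X$. Outside $U=P\times_\Gamma X_0$, multiplication by $\eps$ identifies $E$ isometrically with the complement of a tube of radius $O(\eps)$ in $\nu$.

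The fibers are totally geodesic, so the formulas for the canonical variation \cite[9.70]{Be} give $\Lambda_1^-\leq\eps^{-2}\lambda_1^-(g_X)+C_X$ on $U$. Lemma \ref{lem:hardy} on the end and the Poincar\'e inequality give $\int_{X_0}v^2\leq C_X\int_{X^\circ}|\nabla v|^2$. Rescaling and integrating over $S$,
\[
\int_U\Lambda_1^-v^2\leq\Big(\frac\eta2+C_X\eps^2\Big)\int_E|\nabla v|^2.
\]
For small $\eps$ this is \eqref{eq:small}.\qed

\subsection{Proof of Theorem \ref{thm:local}(2)}

Put $D=n-k-1$, so that $D\geq3$ and $k\leq D+1$. Using the framing of the surgery, take $\nu=\R^{D+1}\times S^k$ with the product of the flat and unit round metrics. We consider metrics $ds^2+a^2ds_D^2+h^2ds_k^2$, where $s$ increases towards $S^k$.

Fix a small $\sigma>0$ depending only on $n$. By Lemma \ref{lem:slow} we can pass from $a=r$ to $a=\sigma r$ on an interval $r_3\leq r\leq r_1$, keeping $h=1$. By Lemma \ref{lem:hardy} this can be done so slowly that \eqref{eq:small} holds for this part. It remains to fill in $D^{k+1}\times S^D$ with $\Lambda_7\geq0$.

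Let $\beta,\kappa\in[0,2]$ be functions of $\tau\geq0$ that vanish near $0$, with $|\dot\beta|\leq1$. Define
\[
\dot a=-a,\qquad\dot h=\beta h,\qquad\dot x=(1-\kappa)x,\qquad ds=d\tau/x,
\]
with initial values $a=\sigma r_3$, $h=1$, $x=1/r_3$. This continues the cone $a=\sigma r$. The Ricci eigenvalues along $\partial_s$, $S^k$ and $S^D$ are
\begin{gather*}
\mu_s=x^2(R-k\dot\beta),\qquad\mu_h=x^2(T-\dot\beta)+\frac{k-1}{h^2},\qquad\mu_a=\frac{D-1}{a^2}+O(x^2),\\
\text{where}\qquad R=-D\kappa-k\beta(1-\kappa+\beta),\qquad T=\beta(D-1+\kappa-k\beta).
\end{gather*}
We have $ax\leq\sigma$, $a\leq\sigma$ and $h\geq1$. So $\mu_a>7(|\mu_s|+|\mu_h|)$ once $\sigma$ is small. If $k\leq5$, then $\mu_a$ is among the lowest seven eigenvalues, and $\Lambda_7>0$ automatically. If $k\geq6$, it suffices to have
\begin{equation}\label{eq:seven}
\mu_h>0,\qquad\mu_s+6\mu_h>0.
\end{equation}

Move $(\beta,\kappa)$ along straight segments from $(0,0)$ to $(\frac25,0)$ and then to $(\frac25,\kappa_1)$, with $\kappa_1$ slightly larger than $\frac75$. For $k\geq6$ we have $D\geq5$, and
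\begin{align*}
T&\geq\tfrac15\beta(3D-7)&&\text{along the whole path},\\
R+6T&=\beta\big(6(D-1)-k-7k\beta\big)\geq\tfrac15\beta(11D-49)&&\text{when }\kappa=0,\\
R+6T&=-\tfrac75D+\tfrac{12}5\big(D-\tfrac25(k-1)\big)\geq\tfrac1{25}D&&\text{at }(\tfrac25,\tfrac75).
\end{align*}
Since $R+6T$ is affine in $\kappa$, both $T$ and $R+6T$ are positive on the path, except at its initial point. There \eqref{eq:seven} holds because of the term $(k-1)/h^2$. So we can first raise $\beta$ to a very small positive value, and then run through the rest of the path slowly, keeping \eqref{eq:seven}.

Now keep $(\beta,\kappa)=(\frac25,\kappa_1)$ fixed. As $\kappa_1>1+\beta$, we have $hx\to0$. When $hx$ is small enough, cut off $\dot a$ and $\dot h$ to zero over a unit interval of $\tau$. On this interval $\mu_s=O(x^2)$, $\mu_h=(k-1)/h^2+O(x^2)$ and $\mu_a=(D-1)/a^2+O(x^2)$, so $\Lambda_7>0$ still. The metric now ends in a round product $\R\times S^D\times S^k$. Close off $\R\times S^k$ with a disc of non-negative curvature.\qed

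\section{Products of spheres}\label{sec:spheres}

Here we prove Theorem \ref{thm:local}(3). The orbit space of $X^\circ$ is a cube with one vertex removed. We redraw it as a convex polyhedron, over which concave warping functions give non-negative horizontal Ricci curvature (compare \cite{BM}). Its dihedral angles are wrong, and Hardy's inequality pays for correcting them.

For $x\in\R^j$ put $\ell=4\sum_ix_i-1$, and let
\[
B=\{x\in\R^j:0\leq x_i\leq\ell(x)\text{ for all }i\}.
\]
This is a convex polyhedron on which $\ell>0$. It agrees with the positive orthant outside a compact set. Let $\kappa$ be a smooth concave function on $[0,1]$, with $\kappa(y)=y$ for $y\leq\frac25$ and $\kappa(y)=1-y$ for $y\geq\frac35$. The functions
\[
\phi_i=\ell\,\kappa(x_i/\ell)
\]
are concave on $B$, and $\phi_i=x_i$ for large $|x|$.

Let $\mu=(1-\chi)\ell+\chi|x|^2$, where $\chi(|x|)$ increases from $0$ to $1$ in a region where $|x|^2>\ell$ and $\phi_i=x_i$. The function $\mu(tx)/t$ has positive derivative in $t$. Hence $y=x/\mu(x)$ is a diffeomorphism from $B$ onto $[0,1]^j\setminus\{0\}$, equal to the inversion at infinity, and $\phi_i=\mu\kappa(y_i)$.

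Regard $y_i$ as the polar coordinate of the $i$-th factor of $X=(S^c)^j$. Let $\Omega>0$ be a smooth invariant function on $X^\circ$ equal to $|y|^{-2}$ near $o$. Then
\[
\Omega^2\sum_i\big(dy_i^2+\kappa(y_i)^2ds_{c-1}^2\big)=k_1+e^{2w}\sum_i\phi_i^2ds_{c-1}^2
\]
is a smooth invariant metric on $X^\circ$, Euclidean at infinity. The metric $k_1$ and the function $w$ are smooth on $B$, and they equal $dx^2$ and $0$ outside a compact set. Over the interior of $B$, for $s\in[0,1]$ and $\delta\in(0,1]$, set
\[
g_{s,\delta}=k_s+\sum_if_i^2ds_{c-1}^2,\qquad k_s=(1-s)dx^2+sk_1,\qquad f_i=\delta e^{sw}\phi_i.
\]
Thus $g_{1,1}$ is the smooth metric above. The Ricci tensor of such a warped product is block diagonal. On $B$ and on the $i$-th sphere it is given, respectively, by
\begin{equation}\label{eq:warped}
\begin{gathered}
\Ric_{k_s}-(c-1)\sum_l\frac{\nabla^2f_l}{f_l},\\
\frac{c-2}{f_i^2}-\Delta\log f_i-(c-1)\sum_l\langle d\log f_i,d\log f_l\rangle.
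\end{gathered}
\end{equation}

Put $\rho=(\sum_i\phi_i^{-1})^{-1}$. For constant $s$ and $\delta$, \eqref{eq:warped} gives three estimates.
\begin{enumerate}[$(a)$]
\item The block on $B$ is non-negative if $s=0$, and is always at least $-C/\rho$.
\item On the $i$-th sphere the Ricci curvature is at least
\[
\frac1{C\delta^2\phi_i^2}-\frac C{\phi_i\rho}\geq-\frac{C^3\delta^2}{4\rho^2}.
\]
This is where $c\geq3$ is used.
\item We have $\lambda_1(g_{1,\delta})\geq\lambda_1(g_{1,1})$. The latter is bounded and has compact support. Also $g_{s,\delta}=g_{1,\delta}$ for large $|x|$.
\end{enumerate}

Fix a small $\delta_0$ and then a large $L$. Using fixed cutoff functions of $L^{-1}\log\rho$ and $L^{-1}\log|x|$, make $s$ and $\log\delta$ into symmetric functions on $B$ such that
\begin{align*}
s&=0\text{ if }\rho\geq e^{-L},&s&=1\text{ if }\rho\leq e^{-2L},\\
\delta&=\delta_0\text{ if }\rho\geq e^{-3L}\text{ and }|x|\leq e^L,&\delta&=1\text{ if }\rho\leq e^{-4L}\text{ or }|x|\geq e^{2L}.
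\end{align*}
The resulting metric equals $g_{1,1}$ near $\partial B$ and at infinity. So it is a smooth invariant metric on $X^\circ$ with a Euclidean end.

Since $\rho\leq C|x|$, the first derivatives of $s$ and $\log\delta$ are at most $C_{\delta_0}/(L\rho)$, and their second derivatives are at most $C_{\delta_0}/(L\rho^2)$. As $|d\log\phi_i|\leq C/\rho$, they change \eqref{eq:warped} by at most $C_{\delta_0}/(L\rho^2)$. We use $(a)$ and $(b)$ where $\delta=\delta_0$, and $(c)$ elsewhere. This yields
\begin{equation}\label{eq:cube}
\lambda_1^-\leq\big(C\delta_0^2+C_{\delta_0}/L\big)\rho^{-2}.
\end{equation}

It remains to prove a uniform Hardy inequality. The polyhedron $B$ is the union of the rays $x+t(1,\dots,1)$ with $x\in\partial B$ and $t\geq0$. Each $\phi_i$ is a concave homogeneous function of $(x_i,\ell)$, and hence superadditive. Along a ray it therefore grows at rate at least $4j\kappa(1/4j)=1$. At least one $\phi_i$ vanishes at $t=0$ and satisfies $\phi_i\leq4jt$. Thus $\rho\asymp t$.

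The volume density is comparable to $\delta^{j(c-1)}\prod_i\phi_i^{c-1}$, and $t^{1/2}\delta^{j(c-1)}$ is non-decreasing when $L$ is large. So Lemma \ref{lem:hardy} applies on every ray, with $A$ independent of $\delta_0$ and $L$. We get $\int v^2\rho^{-2}\leq C\int|\nabla v|^2$. Together with \eqref{eq:cube}, this proves \eqref{eq:insertable}.\qed

\section{Cheeger deformations and Ricci curvature}\label{sec:cheeger}

We now prove Theorem \ref{thm:local}(4). For $p=2$ the manifold $SU(2)^\circ$ is $\g$ itself, so let $p\geq3$. As in \cite{SW,SC}, we shrink the orbits by a Cheeger deformation. We let the parameter vary, so that the growth of the orbits compensates for the negative curvature of a neck at the identity.

Put $m=p-1$, $q=p(p-1)$ and $Q(u,u)=-\mathrm{tr}\,u^2$. Let $\mathbb T$ be the diagonal torus and $\g=\mathfrak t\oplus\bigoplus\mathfrak m_\alpha$. Throughout the construction $\alpha$ runs over the $q/2$ positive roots, and $|\alpha|^2=2$. The orbit space of $SU(p)$ is the alcove $\{0\leq\alpha\leq2\pi\}\subset\mathfrak t$. Let $r$ be the distance to the origin. The far wall of the alcove is at distance $\sqrt2\pi>\pi+1$, and $r\leq R:=\pi\sqrt p$ on the alcove.

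\subsection{The deformation}

On the regular part, all our metrics have the form
\[
g=g_B+\sum\phi_\alpha^2\,Q|_{\mathfrak m_\alpha},
\]
where $B$ is the orbit space. The bi-invariant metric has flat $g_B$ and $\phi_\alpha=2\sin(\alpha/2)$, which is concave. By $\mathbb T$-invariance the Ricci tensor is block diagonal, and it is scalar on each $\mathfrak m_\alpha$. The fixed sets of $\mathbb T$ and of $\ker\alpha$ are totally geodesic. Locally they are $B$ and a warped product of $B$ with a $2$-sphere of curvature $2$. Hence
\begin{equation}\label{eq:polar}
\Ric|_B=\Ric_B-2\sum\frac{\nabla^2\phi_\alpha}{\phi_\alpha},\qquad\sec(\mathfrak m_\alpha)=\frac{2-|\nabla\phi_\alpha|^2}{\phi_\alpha^2}.
\end{equation}
Each tensor $-\nabla^2\phi_\alpha/\phi_\alpha$ is itself a component of the curvature tensor of $g$.

Let $\psi>0$ be a smooth invariant function. The Cheeger deformation $\hat g$ with parameter $\psi$ is the quotient of the warped product $g+\psi^2Q$, with fiber $SU(p)$, by the diagonal action. It has the same $g_B$, while $\phi_\alpha$ is replaced by $f_\alpha=(\phi_\alpha^{-2}+\psi^{-2})^{-1/2}$. Put $w_\alpha=f_\alpha^2/\phi_\alpha^2$, so that $f_\alpha^2=(1-w_\alpha)\psi^2$. Dropping the index, differentiation gives
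\begin{align}
df&=w^{3/2}d\phi+(1-w)^{3/2}d\psi,\label{eq:grad}\\
-\frac{\nabla^2f}f&=-w\frac{\nabla^2\phi}\phi-(1-w)\frac{\nabla^2\psi}\psi+\frac{3w^2}{\psi^2}\big(d\phi-\phi\,d\log\psi\big)^2.\label{eq:hess}
\end{align}

\subsection{The neck}

Let $\Omega\subset\mathfrak t$ be the spherical Weyl chamber, and put $t=R+\pi-r$. Near $t=R$ the alcove has the metric $g_B=dt^2+a^2ds_{m-1}^2$ with $a=R+\pi-t$. For general $a(t)$ and $F(t)$, the tensor $\mathcal R=\Ric_B-q\nabla^2F/F$ has the eigenvalues
\begin{equation}\label{eq:profile}
-(m-1)\frac{a''}a-q\frac{F''}F,\qquad-\frac{a''}a-q\frac{a'F'}{aF}+(m-2)\frac{1-(a')^2}{a^2}.
\end{equation}
Take $F=t$ for $t\leq R$, and continue $(a,F)$ to $t\geq R$ by solving
\[
a'=-(R/F)^q,\qquad F'=(a/\pi)^{m-1}.
\]
The functions are $C^{1,1}$, and substitution in \eqref{eq:profile} shows that $\mathcal R\geq0$. The system has the first integral
\[
\frac\pi m\Big(1-(a/\pi)^m\Big)=\frac R{q-1}\Big(1-(R/F)^{q-1}\Big).
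\]
For $p\geq3$ we have $(p-1)\sqrt p<p^2-p-1$, that is, $R/(q-1)<\pi/m$. Therefore the solution exists for all $t$, the function $a$ decreases to a positive limit, and $F'$ decreases to some $b>0$. In particular $a'=O(t^{-q})$ and $F'-b=O(t^{1-q})$.

Fix a small $\eta>0$, then a large $T$, and then a small $\eps$. Smooth $a$ and $F$ very near $t=R$. Since \eqref{eq:profile} is affine in the second derivatives, this costs arbitrarily little. On $[T,2T]$ interpolate $a'$ to the constant $\eps$ and $F'$ to the constant $b$, and keep these values afterwards. On $[T,2T]$ the negative part of $\mathcal R$ is $O(T^{-q-1}+\eps/T)$. We may therefore assume that
\begin{equation}\label{eq:base}
\mathcal R\geq-\eta t^{-2}\ \text{ for }t\leq2T,\qquad a\asymp1+\eps t,\qquad F\asymp t,
\end{equation}
on $t\geq R-1$, with constants independent of $\eta$, $T$ and $\eps$.

View $SU(p)^\circ$ as the union of $\{t\leq R\}\subset SU(p)$ and $[R,\infty)\times S(\g)$. Let $g$ be the bi-invariant metric for $t\leq R-1$. For $t\geq R-\frac12$ let it be $dt^2+a^2ds^2_{p^2-2}$, so that $\phi_\alpha=a\,\alpha(\omega)$ with $\omega\in\Omega$. Interpolate linearly in between, which does not affect $g_B$.

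The function $F$ is not smooth along the far wall. On $\mathfrak t$ it is $R+\pi$ minus the distance to the unit lattice. Away from the lattice, its distributional Hessian is a non-positive form plus bounded multiples of $d\alpha^2$ concentrated on the affine root hyperplanes. We convolve $F$ with a radial kernel of width $\eps^{3/2}$, and patch the result to $F$ in a fixed shell inside $\pi+1<r<\sqrt2\pi$. This gives a smooth class function, still called $F$. On $\{t\leq R-1\}$ it satisfies
\begin{equation}\label{eq:kink}
|\nabla F|\leq C,\qquad|\nabla^2F|\leq C\eps^{-3/2},\qquad\nabla^2F|_B\leq C\eps+C\eps^{-3/2}\sum_{\phi_\alpha\leq C\eps^{3/2}}d\alpha^2.
\end{equation}
The second bound holds in the directions $\mathfrak m_\alpha$ too, because the normal derivative of $F$ vanishes on the walls.

Let $\hat g$ be the Cheeger deformation of $g$ with $\psi=\eps F$.

\begin{claim}\label{claim:vertical}
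For small $\eps$, the Ricci curvature of $\hat g$ is positive on every $\mathfrak m_\alpha$.
\end{claim}

\begin{proof}
The curvature of $g$ is bounded by $C_T$ for $t\leq2T$, and its curvature operator is non-negative for $t\geq2T$. In the latter region $|\nabla^2F|/F+|\nabla F|^2/F^2\leq Ct^{-2}$. The warped product formulas and O'Neill's formula thus give $\sec_{\hat g}\geq-C_T\eps^{-3/2}t^{-2}$ everywhere.

By \eqref{eq:polar}, $|\nabla\phi_\alpha|\leq\sqrt2+A\phi_\alpha^2$, where $A=C_T$ for $t\leq2T$ and $A=0$ otherwise. Since $w\phi^2=(1-w)\psi^2$, formula \eqref{eq:grad} gives, for small $\eps$,
\[
|\nabla f|\leq\sqrt2\,w+(1-w)\big(A\psi^2+|\nabla\psi|\big)\leq\frac{1+w}{\sqrt2}.
\]
Hence $2-|\nabla f|^2\geq1-w$, and \eqref{eq:polar} yields $\sec_{\hat g}(\mathfrak m_\alpha)\geq\psi^{-2}\geq C^{-1}\eps^{-2}t^{-2}$. This term dominates the negative ones.
\end{proof}

Let $\mathcal D$ be the set where $R-1\leq t\leq2T$ and $\min_\alpha\alpha(\omega)\leq\sqrt\eps$.

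\begin{claim}\label{claim:horizontal}
For small $\eps$, we have $\lambda_1^-(\hat g)\leq2\eta\,t^{-2}+C_T\mathbf 1_{\mathcal D}$.
\end{claim}

\begin{proof}
By Claim \ref{claim:vertical} it suffices to estimate $\Ric|_B$, using \eqref{eq:polar} and \eqref{eq:hess}.

Suppose that $t\leq R-1$. Then $B$ is flat and the $\phi_\alpha$ are concave. For a root with $\phi_\alpha\leq C\eps^{3/2}$, the last term of \eqref{eq:hess} is at least $C^{-1}\eps^{-2}d\alpha^2-C\eps$. This outweighs the sum in \eqref{eq:kink}, so $\Ric|_B\geq-C\eps$.

Suppose that $R-1\leq t\leq2T$. Then $\Ric|_B\geq\mathcal R-C_T\max w_\alpha$. Outside $\mathcal D$ we have $w_\alpha\leq\psi^2/\phi_\alpha^2\leq C_T\eps$. Now apply \eqref{eq:base}.

Suppose that $t\geq2T$. Discard the last term of \eqref{eq:hess}. What remains of $\Ric|_B$ vanishes on $\partial_t$, and on $T\Omega$ it is at least
\[
2(1-\eps^2)\frac{\max w_\alpha}{a^2}-\frac{q\eps b}{aF}.
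\]
Here $w_\alpha\geq C^{-1}\min(1,\eps^2t^2)$. If $\eps t\geq1$, the expression is at least $C^{-1}(\eps t)^{-2}-Ct^{-2}>0$. If $\eps t\leq1$, it is at least $C^{-1}\eps^2t^2-C\eps/t$. This can be negative only for $t\leq C\eps^{-1/3}$, and there it is at least $-C\eps^{2/3}t^{-2}$.
\end{proof}

Next we make the end Euclidean. For large $t$ we have $\hat g=dt^2+t^2\sigma^2h_\beta$, where $\sigma=a/t\to\eps$ and $\beta=a/\psi\to1/b$. Here $h_\beta$ is the Cheeger deformation of the unit sphere $S(\g)$ with constant parameter $1/\beta$, and $h_0$ is the round metric. The metrics $h_\beta$, $0\leq\beta\leq2/b$, form a compact family of positive curvature. So, for small $\eps$, the curvature hypothesis of Lemma \ref{lem:slow} holds when $\sigma\leq2\eps$. It also holds when $\beta=0$ and $\sigma\leq1$.

Starting at a very large $t$, we move $\beta$ slowly to $0$ and then $\sigma$ slowly to $1$. The new metric is smooth, invariant and Euclidean at infinity. It still satisfies Claim \ref{claim:horizontal}, and $t\,\partial_t\log W\geq\frac32$ on the modified part.

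\begin{claim}\label{claim:hardy}
For compactly supported $v$,
\[
\int v^2t^{-2}\leq C\int|\nabla v|^2,\qquad\int_{\mathcal D}v^2\leq C_T\sqrt\eps\int|\nabla v|^2,
\]
where $C$ depends only on $p$.
\end{claim}

\begin{proof}
Consider the unit speed $t$-lines. On the unmodified part their density is $a^{m-1}\prod f_\alpha^2$, and $f_\alpha\asymp\min(\phi_\alpha,\eps t)$. Up to factors depending only on $p$, the functions $a$ and $\phi_\alpha$ are non-decreasing along each line. For $t\geq R-1$ this follows from \eqref{eq:base}. For $t\leq R-1$ it holds because $\phi_\alpha/r$ is non-increasing in $r\in[\pi,R]$. For the highest root, $\alpha(\omega)\geq C^{-1}$ on $\Omega$, so $f_\alpha\asymp\eps t$ for $t\geq R-1$. Lemma \ref{lem:hardy} now gives the first inequality.

For the second, identify $\Omega$ radially with an affine simplex with barycenter $\omega_0$. On $R-1\leq t\leq2T$ the density is comparable, with constants depending on $T$, to $\eps^qW_0$, where $W_0=\prod\min(1,\alpha/\eps)^2$. Along a segment $\omega_0+u(\omega_1-\omega_0)$, with $\omega_1$ on the boundary and $0\leq u\leq1$, the function $W_0$ is non-increasing once $\eps<\min\alpha(\omega_0)$. For $u\geq\frac34$, the one-dimensional Sobolev inequality therefore gives
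\[
v(u)^2W_0(u)\leq C\int_{1/2}^u\big(v^2+(\partial_uv)^2\big)W_0.
\]
The set $\mathcal D$ lies in $\{u\geq1-C\sqrt\eps\}$. Integrating, we get $\int_{\mathcal D}v^2\leq C_T\sqrt\eps\int_{t\leq2T}(v^2+|\nabla v|^2)$, and the first inequality finishes the proof.
\end{proof}

Claims \ref{claim:horizontal} and \ref{claim:hardy} give $\int\lambda_1^-v^2\leq(C\eta+C_T\sqrt\eps)\int|\nabla v|^2$. Since $\eta$ is arbitrary and $\eps$ is chosen after $T$, the group $SU(p)$ is insertable. This completes the proof of Theorem \ref{thm:local}.\qed

\subsection{The geometry of homotopy spheres}

\begin{proof}[Proof of Theorem \ref{thm:stems}]
$(ii)\Rightarrow(iii)$. We use the conformal change of Shen--Ye \cite{SY}. Given $N>n$, choose $\gamma$ with
\[
\frac1\gamma\geq(n-2)+\frac{(n-2)^2}{N-n}.
\]
Let $g$ be $(\gamma,1)$-positive, and let $u>0$ satisfy $-\gamma\Delta u+\lambda_1u=\mu u$ with $\mu>0$. Put $\varphi=\gamma\log u$. For the metric $e^{2\varphi}g$ and the weight $f=(n-2)\varphi$,
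\[
\Ric_N=\Ric_g-(\Delta\varphi)g-\Big(n-2+\frac{(n-2)^2}{N-n}\Big)d\varphi^2\geq\Big(\lambda_1-\gamma\frac{\Delta u}u\Big)g=\mu g.
\]

$(iii)\Rightarrow(i)$. Take $N=n+1$ and $u=e^{-f}$. Then $\Ric-\nabla^2u/u>0$, and its trace gives $-\Delta u+\scal\cdot u>0$. So $-\Delta+\scal$ is a positive operator, and hence so is the conformal Laplacian. The manifold therefore has a metric of positive scalar curvature, and $\alpha(y)=0$ by \cite{Hit}.

$(i)\Rightarrow(ii)$. Starting from the round sphere, Theorems \ref{thm:framed} and \ref{thm:local} show that every element of $\mathcal H_n$ satisfies $(ii)$. By the two implications just proved, $\mathcal H_n\subset\ker\alpha$. The index of $\mathcal H_n$ recalled in section \ref{sec:framed} then forces $\mathcal H_n=\ker\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ideal}]
Let $l=\dim F$. As above, $M$ has a weighted metric $(g,e^{-f})$ with $\Ric_{n+l}>0$. The warped product $g+\eps^2e^{-2f/l}g_F$ has horizontal Ricci tensor $\Ric_{n+l}$ and no mixed terms. Its vertical Ricci curvature is positive for small $\eps$.
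\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Every homotopy sphere can be framed \cite{KM}, and it bounds a spin manifold exactly when $\alpha(\Sigma)=0$ \cite{ABP}. So $(i)\Leftrightarrow(ii)$ follows from Theorem \ref{thm:stems} and its proof.

Assume $(iii)$ and take $\gamma=1/n$. Since $n\Lambda_7\leq\scal$, the operator $-\Delta+\scal$ is positive. Hence $\alpha(\Sigma)=0$, which gives $(i)$.

Assume $(i)$. Let $M$ be a simply connected representative of $[\Sigma]$ as in Theorem \ref{thm:stems}$(ii)$, and let $W$ be a framed cobordism from $M$ to $\Sigma$. By framed surgery in its interior, make $W$ $\lfloor(n-1)/2\rfloor$-connected \cite{KM}. Then $(W,M)$ is $2$-connected and $(W,\Sigma)$ is $\lfloor(n-1)/2\rfloor$-connected. After cancelling handles \cite{Ko}, $W$ is built on $M$ from handles of index between $3$ and $\lfloor n/2\rfloor+1$. So $\Sigma$ arises from $M$ by surgeries on spheres $S^k$ with $2\leq k\leq n/2$. A $(\gamma,1)$-positive metric on $M$ is $(\gamma,7)$-positive, and Theorem \ref{thm:local}(2) gives $(iii)$.
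\end{proof}

\end{document}
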